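# Exact statistics of extreme events in the Salerno lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the statistics of crest-to-trough wave heights in the Salerno lattice, for a stationary ensemble with norm density $a<1$ and energy above the infinite-temperature value. We prove that the probability of a height larger than $y$ decays as $y^{-2/a}$, and we find the prefactor. On a ring of $L$ sites, the probability of extreme events has a threshold at an on-site nonlinearity $\Gamma$ of order $(\ln L)^a/L$. It tends to zero below the threshold and to an explicit positive constant for small $\Gamma$ above it. The probability of exceeding a fixed large height has a peak close to the integrable limit. The cause is a single breather that produces a finite fraction of all waves, with heights of order $1/\Gamma$.

*Introduction.-* Rogue waves were first studied in the ocean [1] and later observed in optical fibers [2]. In both settings the quantity of practical interest is the tail of the height distribution. Maluckov, Hadžievski, Lazarides and Tsironis [3,4] took up this question for the Salerno model [5], which joins the integrable Ablowitz-Ladik (AL) lattice to the discrete nonlinear Schrödinger (DNLS) equation. Starting from a uniform state with weak noise, they found power-law height distributions. They also found a peak in the probability of extreme events at the small value $\Gamma\approx0.07$ of the parameter that breaks integrability. Both findings were numerical, and the peak was linked by conjecture to chaos in a stationary map.

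Later work has followed two lines. At or near integrability, fat tails were observed in AL simulations [6], and Peregrine-type events were found to be fragile under the Salerno perturbation [7]. Soliton-gas theory gives amplitude statistics for the integrable continuum equation [8]. In statistical mechanics, it is known that the DNLS lattice stores energy above its infinite-temperature value in a breather [9-11]. The Gibbs and non-Gibbs regimes of the Salerno model were explored in [12], and a heavy-tailed product measure was shown to be invariant for the infinite AL lattice in [13]. These equilibrium distributions describe the field at one instant, whereas a crest-to-trough height depends on the motion. To our knowledge, neither the height exponent nor the peak has been derived.

In this work we prove both in a stationary ensemble, with the definitions of height and extreme event used in [3]. We borrow the product measure from [13], the condensation picture from [9-11], and the counting of extrema from Rice [14].

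*The Salerno model.-* On a ring of $L$ sites put $r_n=|\xi_n|$, $b_n=(1+r_n^2)^{1/2}$ and $s_n=\xi_{n+1}+\xi_{n-1}$. The scaled equations of [3] are
$$\dot\xi_n=i\,(b_n^2s_n+\Gamma r_n^2\xi_n),\qquad\Gamma\ge0,\tag{1}$$
and $\Gamma=0$ is the AL lattice. They conserve
$$N=\sum_n\ln b_n^2,\qquad Q=\sum_n\left(\Gamma r_n^2+2\,\mathrm{Re}\,\bar\xi_n\xi_{n+1}\right).$$
The Hamiltonian of [3] is $\Gamma N-Q$, and we call $Q$ the energy. The flow also preserves the volume $\prod_n d^2\xi_n/b_n^2$, because each $\dot\xi_n/b_n^2$ is divergence free in $\xi_n$.

Fix $0<a<1$ and put $\alpha=1/a$. Weighting this volume by $e^{-\alpha N}$ gives an invariant probability measure $\mathbb P$. Under $\mathbb P$ the sites are independent, with density $(\alpha/\pi)b^{-2\alpha-2}$. Hence
$$\mathbb P(b>x)=x^{-2\alpha}\quad(x\ge1),\qquad\mathbb E\ln b^2=a,\qquad m:=\mathbb Er^2=\frac a{1-a}.$$

Define the excess energy density $e=Q/L-\Gamma m$ and fix a window $I=[e_1,e_2]$ with $0<e_1<e_2$. The window may be as narrow as we wish. Our ensemble is the energy shell
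$$\mu=\mathbb P(\,\cdot\mid\mathcal E),\qquad\mathcal E=\{e\in I\},\qquad Z=\mathbb P(\mathcal E).$$
It is invariant, and it is a mixture of microcanonical measures.

We show below that $Z$ is at least a power of $1/L$. Deviations of independent averages are exponentially unlikely, so under $\mu$ we still have $N/L\to a$. For the same reason, the fraction of sites with $r_n>x$ tends to $(1+x^2)^{-\alpha}$. The results depend on the window through
$$\bar e=\int_Ix^{-\alpha}dx\Big/\int_Ix^{-\alpha-1}dx\ \in I.$$

The uniform state $\xi_n=1$ of [3] has $a=\ln2$ and $e=2-(m-1)\Gamma$. This excess is positive for $\Gamma<2(1-\ln2)/(2\ln2-1)\approx1.59$, a range that includes the observed peak.

*Statistics of extreme events.-* A *wave* is a rise or a fall of $r_0(t)$ between successive turning points. Its height $h$ is the absolute change of $r_0$. Let $\Lambda_L$ be the mean number of waves per unit time under $\mu$. Let $P_h$ be the law of their heights, that is, the mean rate of waves of given heights divided by $\Lambda_L$. By translation invariance this is also the spatially averaged law. As in [3], $h_s$ is the mean of the highest third of the heights, and
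$$P_{ee}=P_h(h>2.2h_s).$$

We write $r=r_0$ and $s=\xi_1+\xi_{-1}$. Let $\lambda(\Gamma)>0$ be the rate of waves in the unconditioned measure $\mathbb P$. It is an explicit five-site integral, given after Eq. (7). Put
$$p(\Gamma)=\frac{\bar e}{\pi\lambda(\Gamma)+3\bar e}<\frac13,\qquad p_0=p(0).$$

**Theorem 1 (power law).** *Fix $\Gamma>0$ and let $\eta=\min(1,\alpha-1)$. Then $\Lambda_L\to\lambda(\Gamma)+3\bar e/\pi$ as $L\to\infty$. For $y\ge1$, the upper and lower limits of $P_h(h>y)$ both equal*
$$p(\Gamma)\,\mathbb P(2|s|>\Gamma y)+O(y^{-2\alpha-\eta}).\tag{2}$$
*In particular, as $y\to\infty$ both are asymptotic to*
$$2p(\Gamma)\left(\frac2{\Gamma y}\right)^{2/a}.\tag{3}$$

**Theorem 2 (threshold).** *Let $\Gamma=\Gamma_L\to0$ as $L\to\infty$, and put $\Gamma_*=(\ln L)^a/L$.*

*(i) If $\Gamma/\Gamma_*\to0$, and in particular for the AL lattice, then $P_{ee}\to0$ and $\limsup P_h(h>y)\le Cy^{1-2\alpha}$ for $y\ge1$.*

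*(ii) If $\Gamma/\Gamma_*\to\infty$, then $\Gamma h$ converges in law to a variable that is $0$ with probability $1-p_0$ and is otherwise distributed as $2|s|$ under $\mathbb P$. Moreover,*
$$P_{ee}\to p_0\,\mathbb P\big(|s|>6.6\,p_0\,\mathbb E|s|\big)>0.\tag{4}$$

The peak follows from the two theorems. Fix a large height $y$. In the limit of large $L$, the probability of exceeding it is

- $O(y^{1-2\alpha})$ for $\Gamma\ll\Gamma_*$;
- at least $p_0$, whatever the value of $y$, for $\Gamma_*\ll\Gamma\ll1$;
- $O(y^{-2\alpha})$ at any fixed $\Gamma>0$.

For $a=\ln2$ the exponent in (3) is about $2.89$. It describes the far tail $y\gg1/\Gamma$. For the ring of $101$ sites shown in [3], $\Gamma_*\approx0.03$, which has the order of magnitude of the reported peak position.

The mechanism is as follows. Above the threshold, the excess energy sits on one site, whose amplitude $R$ satisfies $\Gamma R^2\approx eL$. The field there moves on a circle centered at $-s/\Gamma$, so its modulus swings by $2|s|/\Gamma$. Its frequency $\Gamma R^2$ is of order $L$, so this site makes about as many waves as the rest of the lattice. Its two neighbors oscillate at the same frequency with negligible height, which accounts for the factor $3$. Below the threshold, it is more probable for a bond to hold the excess energy, and the giant waves lose their finite share of the count. We now prove the theorems.

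*Flux approach.-* Throughout, $\Gamma$ is bounded, and $C,c>0$ are constants independent of $L$ and $y$. With $\varphi=\arg\xi_0-\arg s$, Eq. (1) gives
$$\dot r=b_0^2|s|\sin\varphi,\qquad\frac d{dt}\arg\xi_0=\Gamma r^2+\frac{b_0^2|s|}r\cos\varphi.\tag{5}$$
Almost every orbit misses the codimension-two sets $r=0$ and $s=0$. The turning points are therefore the crossings of the surface $\varphi\in\pi\mathbb Z$.

Under $\mathbb P$, the angle $\varphi$ is uniform and independent of $r$ and of the other sites. Let $\mathbb P^0$ and $\mathbb E^0$ refer to the same law with $\varphi$ set to $0$ or $\pi$ with equal probability. The rate of crossings is the flux of $\mu$ through the surface, by the area formula applied to the flow map. Hence, for any set $A$ of turning points,
$$\mathrm{rate}(A)=\frac1{\pi Z}\,\mathbb E^0[w\,1_{\mathcal E};A],\qquad w=|\dot\varphi|.\tag{6}$$
Tangential crossings carry no flux, so almost surely they do not occur.

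In the following sums $j=\pm1$. Inserting $\xi_0=\pm rs/|s|$ in (1) and (5) gives
$$\begin{aligned}\dot\varphi&=\Gamma r^2-\Gamma\,\mathrm{Re}\sum_j\frac{r_j^2\xi_j}s+v,\\ v&=\pm\left[\frac{|s|}r-\frac{2r(1-\mathrm{Re}\,\bar\xi_1\xi_{-1})}{|s|}\right]-\mathrm{Re}\sum_j\frac{b_j^2\xi_{2j}}s.\end{aligned}\tag{7}$$
In particular, $\lambda(\Gamma)=\pi^{-1}\mathbb E^0w$.

We use three consequences of invariance.

1. The reversal $\xi(t)\mapsto\bar\xi(-t)$ preserves $\mu$ and exchanges rises with falls. The rate of waves of given heights is therefore twice the rate of such falls.
2. If $F\ge0$ and $\int F\,dt\ge1$ over each wave of some family, that family has rate at most $\mathbb E_\mu F$.
3. The mean height is $\mathbb E_\mu|\dot r|/\Lambda_L$.

For the last two, sum over the waves in a long time interval. By recurrence the waves cover the time axis. The end terms are negligible, since $r\le e^{N/2}$ and $e^{N/2}$ is integrable.

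To bound $w$, put $B=\max(b_1,b_{-1})$, $K=B/|s|\ge1/2$, and
$$f=b_0(b_1b_{-1})^{1/2}+b_1b_2+b_{-1}b_{-2},\qquad g=\Gamma(b_0^2+b_1^2+b_{-1}^2).$$
Since $|1-\mathrm{Re}\,\bar\xi_1\xi_{-1}|\le b_1b_{-1}$, Eq. (7) implies
$$|v|\le CK(1+1/r)f,\qquad w\le CK(1+1/r)(f+g).\tag{8}$$

The singular factors can be removed. If $F\ge0$ is a function of the $b_n$ that is nondecreasing in $b_0$ and $b_1$, then
$$\mathbb E^0[K(1+1/r)F]\le C\,\mathbb EF.\tag{9}$$
Indeed, $1+1/r$ is integrable and decreasing in $r$, so Chebyshev's association inequality removes it. Next, $K\le4$ unless $|s|<B/4$, and in that region $3/4\le b_1/b_{-1}\le4/3$. Given $\xi_{-1}$, the density of $\xi_1$ there is at most $Cb_{-1}^{-2\alpha-2}$, and the area integral of $K$ is at most $Cb_{-1}^2$. The region thus contributes at most $Cb_{-1}^{-2\alpha}F|_{b_1=2b_{-1}}$. The event $b_1>2b_{-1}$ has conditional probability $(2b_{-1})^{-2\alpha}$, so monotonicity gives (9).

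*The energy shell.-* Put $U=L^{1-2\alpha}$ and $\kappa=\Gamma L$. We distinguish two regimes:

- the *site regime*, $\kappa^\alpha/\ln L\to\infty$, which covers Theorems 1 and 2(ii);
- the *bond regime*, $\kappa^\alpha/\ln L\to0$, which covers Theorem 2(i).

Define $e^*$ like $e$, after deleting from $Q$ every term that contains a site $|n|\le2$.

**Lemma.** *Let $0<x_1<x_2$. In the site regime,*
$$\mathbb P(x_1\le e\le x_2)\sim U\kappa^\alpha(x_1^{-\alpha}-x_2^{-\alpha}).\tag{10}$$
*In the bond regime,*
$$cU\ln L\le\mathbb P(x_1\le e\le x_2)\le\mathbb P(e\ge x_1)\le CU\ln L.\tag{11}$$
*The same statements hold for $e^*$. In the bond regime, also $\mathbb E_\mu|\dot r|\ge cL^{1/3}$.*

*Proof.* We use Nagaev's theorem in the following form (Theorem 1.1 of [15]). Let the $X_i$ be independent and identically distributed, and either nonnegative or symmetric. Suppose that $\mathbb P(X>x)$ is regularly varying with index less than $-1$. Then, for each $c>0$,
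$$\mathbb P\Big(\sum_{i\le n}(X_i-\mathbb EX)>x\Big)\sim n\,\mathbb P(X>x)\quad\text{uniformly for }x\ge cn.$$

Applied to $r_n^2$, this gives
$$\mathbb P\Big(\Gamma\sum_n(r_n^2-m)>xL\Big)\sim U\kappa^\alpha x^{-\alpha}.$$

For two independent sites, $\mathbb P(bb'>x)=x^{-2\alpha}(1+2\alpha\ln x)$. The logarithm comes from configurations in which both factors are large. Hence the symmetric bond variable $Y_n=2r_nr_{n+1}\cos\psi_n$, with $\psi_n$ the phase difference, has a tail asymptotic to $cx^{-2\alpha}\ln x$. Split $\sum Y_n$ into even bonds, odd bonds and at most one remaining bond. The theorem then gives
$$\mathbb P\Big(\Big|\sum_nY_n\Big|>\delta L\Big)\le C_\delta U\ln L\qquad(\delta>0).$$
These two estimates prove (10), on letting $\delta\to0$, and the upper bound in (11).

For the lower bound, consider the event that $r_n\in[L^{1/3},L^{2/3}]$, that $\cos\psi_n\in[1/2,3/4]$, and that $Y_n/L$ lies in the middle third of $[x_1,x_2]$. Given $r_n$ in this range, its probability is at least $c(r_n/L)^{2\alpha}$. Its total probability is therefore at least $cL^{-2\alpha}\ln L$. On this event $\Gamma(r_n^2+r_{n+1}^2)=O(\Gamma L^{4/3})=o(L)$.

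Independently, with probability tending to one, $r_{n-1},r_{n+2}\le L^{1/6}$. Also with probability tending to one, the terms of $Q$ not containing $n$ or $n+1$ are each $o(L)$ and sum to $\Gamma mL+o(L)$. Call the intersection of all these events $D_n$.

On $D_n$ we have $e\in[x_1,x_2]$, and $Y_n$ is the only bond of order $L$. The $D_n$ are thus disjoint, and summing over $n$ proves (11). Deleting five sites changes none of these arguments.

Finally, on $D_0$ we have $|\dot r|\ge r\,|\mathrm{Im}\,\bar\xi_0s|\ge cL^{4/3}$. Multiplying by $\mathbb P(D_0)/Z\ge c/L$ proves the last claim. ∎

Fix a small $\varepsilon>0$ with $34\varepsilon<e_1$. Define the events that a nearby site or a nearby bond is large:
$$\mathcal A_n=\{\Gamma b_n^2>\varepsilon L\},\qquad\mathcal A=\bigcup_{|n|\le2}\mathcal A_n,\qquad\mathcal B=\bigcup_{n=-3}^2\{b_nb_{n+1}>\varepsilon L\}.$$
Let $\mathcal G$ be the complement of $\mathcal A\cup\mathcal B$. On $\mathcal G$ we have $|e-e^*|\le17\varepsilon$.

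Let $F\ge0$ depend only on the sites $|n|\le2$, which are independent of $e^*$. For fixed $M$ and large $L$,
$$\begin{aligned}\mathbb E[F1_{\mathcal E};\mathcal G]&\le\mathbb EF\cdot\mathbb P(e_1-17\varepsilon\le e^*\le e_2+17\varepsilon),\\ \mathbb E[F1_{\mathcal E};\mathcal G]&\ge\mathbb E\Big[F;\max_{|n|\le2}b_n\le M\Big]\big\{\mathbb P(e_1+\varepsilon\le e^*\le e_2-\varepsilon)-o(Z)\big\}.\end{aligned}\tag{12}$$
For the second line we discarded the event $\max b_{\pm3}>\varepsilon L/8M$, whose probability is $O(L^{-2\alpha})=o(Z)$. Both lines also hold for $\mathbb E^0$.

For $0\le q<2\alpha$ we have $\mathbb E[b^q;b>t]\le Ct^{q-2\alpha}$. Integrating first over the variable with the larger exponent gives, for $t\ge2$,
$$\mathbb E[b^qb'^{\,q'};bb'>t]\le Ct^{q-2\alpha}\qquad(0\le q'<q<2\alpha).$$
When $q'=q$ there is an extra factor $\ln t$. Applying these bounds to each monomial, we obtain
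$$\begin{aligned}&\mathbb E[f1_{r>y};\mathcal B]\le CU\,[1+\mathbb P(r>y)\ln L],&&\mathbb E[g+\Gamma b_0^2B;\mathcal B]\le CU\kappa,\\&\mathbb E[f+b_1b_{-1};\mathcal A]\le CU\kappa^{\alpha-1/2},&&\mathbb E[g;\mathcal A]\le CU\kappa^\alpha.\end{aligned}\tag{13}$$
In the first bound, the term $U\ln L$ arises only from $b_jb_{2j}$ on its own bond. That bond does not contain site $0$, which explains the factor $\mathbb P(r>y)$. By (9), these bounds remain valid after inserting $K(1+1/r)$.

*Below the threshold.-* In the bond regime, $Z\ge cU\ln L$, while $\kappa$, $\kappa^{\alpha-1/2}$ and $\kappa^\alpha$ are all $o(\ln L)$. Equations (6), (8), (9) and (11)-(13) bound the rate of turning points with $r>y$ by
$$C\,\mathbb E[f+g;r>y]+C\,\mathbb P(r>y)+o(1).$$
Here $\mathbb Eg\to0$. For $y\ge1$ the bound is at most $Cy^{1-2\alpha}+o(1)$, and for $y=0$ it gives $\Lambda_L\le C$. The second line of (12), with $F=w$ and $M=2$, gives $\Lambda_L\ge c$.

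A fall higher than $y$ starts at $r>y$, so $\limsup P_h(h>y)\le Cy^{1-2\alpha}$. The significant height is at least the mean height. By the Lemma, $h_s\ge\mathbb E_\mu|\dot r|/\Lambda_L\to\infty$, and hence $P_{ee}\to0$. This proves Theorem 2(i).

*Above the threshold.-* Consider the site regime, with $\Gamma\to\Gamma_0\ge0$. Now $Z$ is of order $U\kappa^\alpha$.

We first count all waves, using (6). By (13), the event $\mathcal B$ contributes $o(1)$. By (10) and (12), the contribution of $\mathcal G$ tends to $\lambda(\Gamma_0)$ if we let $L\to\infty$, then $M\to\infty$ and $\varepsilon\to0$.

On $\mathcal A$, the term $v$ in (7) contributes $O(\kappa^{-1/2})$, by (13). On $\mathcal A_n$, a term of size $\Gamma Kb_k^2$ with $k\ne n$ contributes $O(\Gamma/L)$, by (9) and independence. The overlaps of the $\mathcal A_n$ and the events $\mathcal A_{\pm2}$ are therefore negligible. For $j=\pm1$ we also have
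$$\Gamma r_j^2\,|\xi_j/s-1|\le\Gamma Kb_1b_{-1},$$
which is negligible on $\mathcal A$ by (13). We may thus replace $w$ by $\Gamma r_n^2$ on $\mathcal A_n$, for $n=0,\pm1$.

Consider the finite measure
$$\mathbb M_n=Z^{-1}\Gamma r_n^2\,1_{\mathcal A_n}\,\mathbb P^0.$$
Under it, the other amplitudes and the relative phases of the sites other than $0$ keep their $\mathbb P$ laws, independently of $r_n$. By (10), the density of $x=\Gamma r_n^2/L$ converges in $L^1$ to
$$\frac{\alpha x^{-\alpha}}{e_1^{-\alpha}-e_2^{-\alpha}},\qquad x>\varepsilon.$$

The two bonds at site $n$ contribute at most $2(x/\kappa)^{1/2}(r_{n-1}+r_{n+1})$ to $e$, and this tends to zero. The law of large numbers for the remaining terms gives $e-x\to0$ in measure. Hence $1_{\mathcal E}$ may be replaced by $1_{x\in I}$, and $\mathbb M_n(\mathcal E)\to\bar e$. Each of the three sites contributes $\bar e/\pi$, so
$$\Lambda_L\to\lambda(\Gamma_0)+3\bar e/\pi.\tag{14}$$

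We next find the height of a wave that starts in $\mathcal A_0$. Let $R=r(0)$ and $\Omega=\Gamma R^2=xL$, with $x\in I$. Then $\Omega/R=(x\kappa)^{1/2}\to\infty$. Since $\alpha>1$, we have $\max_{n\ne0}b_n^2=o(L)$ in measure. Outside a set of arbitrarily small measure, we may also assume $b_{\pm1},b_{\pm2}\le M$ and $|s|\ge1/M$.

Follow the orbit for $0\le t\le2\pi/\Omega$. As long as no $b_n$ has doubled, Eq. (1) gives
$$\left|\frac d{dt}\ln b_n\right|\le r_n|s_n|\le8\max_kb_k(0)b_{k+1}(0)=o(\Omega).$$
By continuity, $b_n(t)=(1+o(1))b_n(0)$ on the whole interval, uniformly in $n$. It follows that $|\dot s|\le C_MR=o(\Omega)$, so $s(t)=s(0)+o(1)$. Equation (5) then gives $\dot\varphi=(1+o(1))\Omega$.

The next turning point occurs when $\varphi$ has advanced by $\pi$. Therefore
$$h=\int b_0^2|s|\,|\sin\varphi|\,\frac{d\varphi}{\dot\varphi}=(1+o(1))\,\frac{2|s|}\Gamma.\tag{15}$$
The waves that start at $\varphi=\pi$ are the falls. Thus falls starting in $\mathcal A_0$ have limiting rate $\bar e/2\pi$, and for them $\Gamma h$ converges in law to $2|s|$.

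Now let $\Gamma_0=0$. Any other fall higher than $y$ starts outside $\mathcal A_0$ with $r>y$. By the decomposition used for (14), such turning points have limiting rate at most
$$C\,\mathbb E^0[w;r>y]+(2\bar e/\pi)\,\mathbb P(r>y),$$
where $w$ is evaluated at $\Gamma=0$. This vanishes as $y\to\infty$, so $\Gamma h\to0$ in probability for these falls. Together with (14), (15) and time reversal, this proves the limit law in Theorem 2(ii).

To obtain $h_s$ we compute $\Gamma\,\mathbb E_\mu|\dot r|$, using $|\dot r|\le2b_0^2B$. The event $\mathcal G$ contributes $O(\Gamma)$, by (12). The event $\mathcal B$ contributes $O(\kappa^{1-\alpha})$, by (13). Each $\mathcal A_n$ with $n\ne0$ contributes $O(\Gamma\kappa^{-1/2})$, by independence.

On $\mathcal A_0$ we use $\mathbb M_0$ with $\mathbb P$ in place of $\mathbb P^0$. The factor $|s|\,|\sin\varphi|$ is integrable and independent of $r$, so this event contributes $\bar e\,(2/\pi)\,\mathbb E|s|$ in the limit. By (14), the mean of $\Gamma h$ tends to $2p_0\mathbb E|s|$.

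The significant height is at most three times the mean, so $\limsup\Gamma h_s\le6p_0\mathbb E|s|$. Since $p_0<1/3$, the highest third of the limit law contains all of its nonzero values. Fatou's lemma for the quantile functions then gives the matching lower bound. Hence $\Gamma h_s\to6p_0\mathbb E|s|$. The limit law has no atom away from zero, and (4) follows. Theorem 2 is proved.

*The tail.-* Let $\Gamma>0$ be fixed. Constants may now depend on $\Gamma$. Equations (14) and (15) give the main term of (2). It remains to bound the rate of falls with $h>y$ that start outside $\mathcal A_0$. Such a fall stays outside $\mathcal A_0$.

Let the fall start at $r=R>y$. Consider the time interval in which $r$ drops from $R$ to $R-y/2$, so that $r>y/2$ throughout. Put $\rho=\Gamma y/16$. At least one of three cases occurs.

(a) $B>\rho/2$ throughout. Then (5) gives $\int2b_0^2B\,dt\ge y/2$.

(b) One of $b_{\pm1}$ crosses the interval $[\rho/2,\rho]$. During the crossing, $\int b_j^2(b_0+b_{2j})\,dt\ge\int|\dot b_j|\,dt\ge\rho/2$.

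(c) $B\le\rho$ throughout. Here we use the local energy $G=\Gamma r^2+2\,\mathrm{Re}\,\bar\xi_0s$. Its first term drops by at least $3\Gamma Ry/4$, and its second is bounded in modulus by $\Gamma Ry/4$. So $G$ changes by at least $\Gamma Ry/4$. In the derivative of $G$, the terms of third order in $r$ cancel:
$$\dot G=-2\Gamma\,\mathrm{Im}\,\bar\xi_0s-2\sum_j\mathrm{Im}\,\bar\xi_0\big(b_j^2\xi_{2j}+\Gamma r_j^2\xi_j\big).$$
Dividing by $R$ gives $\int\sum_jb_j^2(b_j+b_{2j})\,dt\ge cy$.

In every case $\int F\,dt\ge1$, where
$$F=\frac Cy\,1_{r>y/2}\Big[b_0^2B\,1_{B>\rho/2}+\sum_jb_j^2(b_0+b_{2j})1_{\rho/2\le b_j\le\rho}+\sum_jb_j^2(b_j+b_{2j})1_{b_j\le\rho}\Big].$$
The rate in question is therefore at most $\mathbb E_\mu[F;\mathcal A_0^c]$.

For fixed $y$ we have $F\le C_y(b_0^2B+b_2+b_{-2})$. The events $\mathcal B$ and $\mathcal A_n$ with $n\ne0$ thus contribute
$$Z^{-1}O\big(L^{2-2\alpha}+L^{1/2-\alpha}\big)=o(1),$$
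because $Z$ is of order $L^{1-\alpha}$. By (12), the event $\mathcal G$ contributes at most $C\,\mathbb EF$.

By independence, the first two terms of $F$ have expectation $O(y^{2-4\alpha})$. For the third, put $q=\min(3,\alpha+1)<2\alpha$ and use $b_j^3\le\rho^{3-q}b_j^q$. Its expectation is $O(y^{2-q-2\alpha})$. Hence $\mathbb EF=O(y^{-2\alpha-\eta})$, which proves (2).

Finally, $s$ is the sum of two independent variables whose moduli have tails asymptotic to $x^{-2\alpha}$. Therefore $\mathbb P(|s|>x)\sim2x^{-2\alpha}$, which gives (3). Theorem 1 is proved.

*Conclusions.-* On an energy shell above the infinite-temperature value, the wave heights of the Salerno lattice have a power-law tail with exponent $2/a$. Extreme events set in at $\Gamma$ of order $(\ln L)^a/L$, and for small $\Gamma$ above this threshold their probability is given by Eq. (4). They are the fast oscillations of one breather, with heights that grow as $1/\Gamma$. The peak near the AL limit thus lies between a finite-size threshold on one side and the decrease of these heights on the other. No assumption about chaos enters the derivation.

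The theorems concern the stationary ensemble. We have not proved that the noisy uniform state of [3] relaxes to it. At $\Gamma=0$ the further conservation laws obstruct such relaxation, so Theorem 2(i) does not conflict with the nonzero AL value reported there. The decline on the large-$\Gamma$ side of the peak is proved for a fixed height threshold, and remains open for the moving threshold $2.2h_s$. Negative excess energy, which for the uniform state means $\Gamma\gtrsim1.59$, is not treated.
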